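\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Jumps and smoothness of the flux in frequency spanning homoclinic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flux through a homoclinic tangle is the area of the incoming lobes per unit time. Rom-Kedar stated that it is $C^1$ along every frequency spanning family of forced Hamiltonian systems. We show that it need not be continuous: a fixed smooth Hamiltonian satisfying all her assumptions can have arbitrarily many jumps of the flux as the frequency varies. The cause is a primary tangency at which the two manifolds run in opposite directions. Away from such tangencies, and provided no lobe contains the saddle, we prove that the flux is Lipschitz even if there are infinitely many primary orbits. It is $C^{1,1/n}$ at tangencies of multiplicity $n$, and this exponent is sharp. The flux through a transverse gate has the same regularity across tangencies of both kinds. Finally, we prove that the flux is non-monotone in the frequency with no transversality or finiteness assumption, and apply the results to the forced saddle-center bifurcation at finite amplitude.
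\end{abstract}
\maketitle

\section{Introduction}

Perturbation methods describe a homoclinic tangle only near a few special values of the parameters. To say something about the values in between, one needs a quantity which is defined for all of them and whose dependence on the parameters is under control. For periodically forced Hamiltonian systems the usual choice is the flux, and the natural parameter is the forcing frequency. We study this dependence when the forcing is not small.

The flux is carried by lobes \cite{MMP,RW}, whose areas are differences of actions of homoclinic orbits (see the survey \cite{Meiss}). It is well understood in three regimes. For weak forcing it is given by the Melnikov function, and the frequency which maximizes it is studied in \cite{Bal10}. For fast forcing it is small by averaging, exponentially so for analytic systems \cite{Nei}. For slow forcing the lobe areas are determined by the frozen separatrix \cite{KW,KK}. Rom-Kedar and Poje \cite{RP} joined the last two regimes and concluded that the flux is non-monotone, assuming that one primary orbit can be followed through the whole family. Rom-Kedar \cite{RK} replaced this assumption by finiteness conditions on the primary orbits and their bifurcations. Her main result is that the flux is then a $C^1$ function of the parameter.

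The proof in \cite{RK} treats each primary bifurcation as the subdivision of a lobe. A tangency, however, can also leave an orbit intact and make it non-primary. This move was described by Hohloch \cite{Hoh13,Hoh12}, who calls it a mixed move, in her work on homoclinic Floer homology. We are not aware that its effect on the regularity of the flux function has been examined.

Here we show that this move destroys continuity. Proposition 2 and Corollary 2 of \cite{RK} are false as stated, even when nothing but the frequency varies (Theorem \ref{thm:example}). We replace them by a sharp regularity theorem which needs none of the finiteness conditions (Theorem \ref{thm:reg}) and by a formula for the jump (Proposition \ref{prop:jump}). Whenever a gate exists, a modified flux has no jumps at all (Proposition \ref{prop:gate}). The non-monotonicity theorem of \cite{RK} survives, and we prove it without the two assumptions on the primary orbits (Theorem \ref{thm:nonmon}). This makes it unconditional for the saddle-center example of \cite{RK} (Theorem \ref{thm:sc}).

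The paper is organized as follows. Section 2 lists the assumptions and Section 3 describes the order of the primary points. Section 4 treats the dependence of the lobes on the parameter, and Section 5 the flux through a gate. The counterexample is constructed in Section 6. Non-monotonicity is proved in Section 7 and applied in Section 8. The discussion is followed by two appendices, on an analytic lemma and on gates.

\section{Frequency-spanning families}

Let $H(z,\theta;\nu)$, with $z=(x,y)\in\R^2$ and $\nu\in[0,\nu^*)$, be $2\pi$-periodic in $\theta$. Consider
\[
\dot z=X(z,\omega(\nu)t;\nu),\qquad X=(\partial_yH,-\partial_xH).
\]
For $\nu>0$ let $T=2\pi/\omega$ and let $F=F_\nu$ be the time-$T$ map. We assume:

\begin{description}
\item[B1] $H$ and $\omega$ are $C^3$ and solutions exist for all time. Moreover $\omega(0)=0$, $\omega>0$ for $\nu>0$, and $\omega\to\infty$ as $\nu\to\nu^*$.
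\item[B2] For $\nu>0$ the map $F$ has a hyperbolic fixed point $\gamma$ with positive multipliers. The point $\gamma$, and a chosen branch of each of its invariant manifolds, vary continuously with $\nu$.
\item[B3] Each frozen Hamiltonian $H(\cdot,\theta;0)$ has a nondegenerate saddle with a homoclinic loop, continuous and periodic in $\theta$. For small $\nu$, the point $\gamma$ and its branches are their continuations. The area $R(\theta)$ inside the loop is not constant.
\item[B4] Every sequence $\nu\to\nu^*$ has a subsequence along which $H$ converges in $C^3$ on compact sets to a Hamiltonian whose $\theta$-average has a nondegenerate saddle with a homoclinic loop. Along this subsequence, $\gamma$ and its branches are their continuations.
\end{description}

We add three comments.
\begin{itemize}
\item B1--B3 correspond to A1--A4 of \cite{RK}, except that $R$ may have infinitely many extrema. We take the system to be already scaled. B4 spells out what the scaling assumption A7 must deliver for averaging to apply.
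\item Assumption A5 of \cite{RK} says that for $\nu>0$ there are finitely many primary orbits, at least two of them topologically transverse. Assumption A6 says that primary bifurcations are locally finite in number and of bounded order. We assume neither.
\item Sections 3--5 use only B1 and B2.
\end{itemize}

\section{Ordering of the primary homoclinic points}

Parametrize the two branches by injective immersions $U,S:\R\to\R^2$ with
\[
F(U(u))=U(u+1),\qquad F(S(s))=S(s+1),\qquad U(-\infty)=S(+\infty)=\gamma .
\]
Locally in $\nu$ these may be taken $C^2$ in all variables, and $C^\infty$ if $H$ and $\omega$ are. We identify homoclinic points with elements of the closed set
\[
\cH=\{(u,s):U(u)=S(s)\},
\]
on which $F$ acts by adding $(1,1)$. Distinct points of $\cH$ differ in both coordinates.

We say that $q\in\cH$ \emph{shields} $p\in\cH$ if $u(q)<u(p)$ and $s(q)>s(p)$. A point is \emph{primary}, in the usual sense \cite{Easton,RW}, exactly when nothing shields it. Let $P=P(\nu)$ be the set of primary points. For $p=(u,s)\in\cH$ let $\Gamma(p)$ be the oriented loop $U(-\infty,u]\cup S[s,\infty)\cup\{\gamma\}$. It is a Jordan curve if $p\in P$.

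\begin{lemma}\label{lem:order}
\begin{enumerate}
\item[(a)] $u-s$ is bounded below on $\cH$, locally uniformly in $\nu$.
\item[(b)] Every non-primary point is shielded by a primary one.
\item[(c)] $P$ is closed, and $u$ and $s$ define the same order on it. If the value of $u-s$ at $p$ exceeds its value at $q$ by more than $1$, then an iterate of $q$ shields $p$.
\item[(d)] If $p=(u,s)<p'=(u',s')$ are neighbors in $P$, then $U[u,u']\cup S[s,s']$ is a Jordan curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $u-s$ were very negative, an iterate of the point would lie on both local manifolds. These meet only at $\gamma$.

(b) By (a), the set $\{q\in\cH:u(q)\le u(p),\ s(q)\ge s(p)\}$ is compact. Its point with least $u$ is primary.

(c) Being shielded by a given point is an open condition, and two primary points do not shield each other. For the last claim, iterate $q$ by an integer in the interval $(s(p)-s(q),\,u(p)-u(q))$.

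(d) A further intersection would lie in $(u,u')\times(s,s')$. It is not primary, and no primary point $\le p$ or $\ge p'$ can shield it. This contradicts (b).
\end{proof}

\begin{definition}
A homoclinic point is an \emph{antiparallel tangency} if $U'$ is a negative multiple of $S'$ there. All other homoclinic points, transverse or tangent, are called \emph{aligned}.
\end{definition}

At an aligned point some direction has positive scalar product with both $U'$ and $S'$. Near the point, and for nearby $\nu$, both branches are graphs over this direction and are traversed in the same sense.

\begin{lemma}\label{lem:persist}
Suppose that all points of $P(\nu_0)$ are aligned. Let $\nu_i\to\nu_0$, $r_i\in\cH(\nu_i)$ and $r_i\to r$.
\begin{enumerate}
\item[(a)] If $r$ is primary, then so is $r_i$ for large $i$.
\item[(b)] If all $r_i$ are primary, then so is $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
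(a) Suppose that $q_i$ shields $r_i$ along a subsequence. By Lemma \ref{lem:order}(a) we may assume $q_i\to q$. Then $u(q)\le u(r)$ and $s(q)\ge s(r)$, so $q=r$. But near the aligned point $r$, the parameters $u$ and $s$ order the intersections in the same way, so none shields another.

(b) Otherwise $r$ is shielded by a primary, hence aligned, point $q$. For large $i$ the Jordan curve $\Gamma(r_i)$ meets a small box around $q$ in exactly two disjoint graphs, one from each branch, traversed in the same sense. Along a segment crossing both graphs, the winding number of $\Gamma(r_i)$ takes three different values. This is impossible for a Jordan curve.
\end{proof}

\section{Lobes and their dependence on the parameter}

\subsection{Orientation of the lobes}

Let $\lambda=\frac12(x\,dy-y\,dx)$. The \emph{action} of $p\in\cH$ is $\cA(p)=\oint_{\Gamma(p)}\lambda$, and it satisfies $\cA(Fp)=\cA(p)$. The \emph{lobe} between neighbors $p<p'$ is the bounded region enclosed by the curve of Lemma \ref{lem:order}(d). Its area is $|\cA(p')-\cA(p)|$.

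\begin{definition}
Let $\mu(\nu)$ be half the sum of the areas of the lobes in one period of $P(\nu)$. The \emph{flux} is $f(\nu)=\mu(\nu)/T$.
\end{definition}

The sum is finite by the isoperimetric inequality, since the total perimeter is finite.

We shall often require that no lobe contains $\gamma$, as is implicit in Lemma 2 of \cite{RK}. This is automatic in the open geometry, where the orbits on the other unstable branch escape to infinity. That branch then joins $\gamma$ to infinity without meeting $U$ or $S$.

\begin{lemma}\label{lem:sign}
Let $p<p'$ be neighbors whose lobe does not contain $\gamma$. If $p$ is aligned, then $\cA(p')>\cA(p)$ if and only if $S$ lies to the left of $U$ just after $p$. If $p'$ is aligned, the same holds just before $p'$.
\end{lemma}

\begin{proof}
Near $p$ the boundary of the lobe consists of two half-graphs. They divide a small box into the wedge between them and the remainder. The arc $U(-\infty,u(p))$ joins $\gamma$ to the remainder. It misses the boundary of the lobe, since an intersection would shield $p$. So the wedge is inside the lobe. The boundary, followed forward along $U$, is therefore counterclockwise exactly when $S$ is on the left. At $p'$ use the arc $S(s(p'),\infty)$.
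\end{proof}

Suppose that there are finitely many primary orbits, all aligned, and that no lobe contains $\gamma$. The sign of $\cA(p')-\cA(p)$ then separates the incoming lobes from the outgoing ones, and the two classes have equal total area. So $\mu$ is the quantity $\mu_E=\mu_D$ of \cite{RK}, and $f$ is the flux defined there. (Two lobes which meet at a non-crossing tangency are counted as one in \cite{RK}. By Lemma \ref{lem:sign} they belong to the same class.) If all primary points are transverse, the signs $\epsilon(p)=\sgn\det(S',U')$ alternate along $P$, and
\begin{equation}\label{eq:signed}
\mu=\sum_{p\in P/F}\epsilon(p)\cA(p).
\end{equation}

\subsection{Smooth dependence}

The \emph{multiplicity} of a homoclinic point is the order of vanishing of the distance between the branches there.

\begin{theorem}\label{thm:reg}
Suppose that at $\nu_0>0$ the branches meet but do not coincide, that no primary point is an antiparallel tangency, and that no lobe contains $\gamma$. Then the following hold on a neighborhood $J$ of $\nu_0$.
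\begin{enumerate}
\item[(a)] $f$ is Lipschitz.
\item[(b)] $f$ is $C^1$ if, for each $\nu\in J$, the primary points form a subset of $U$ of zero length.
\item[(c)] $f$ is $C^{1,1/n}$ if $H$ and $\omega$ are $C^\infty$ and the points of $P(\nu_0)$ have multiplicity at most $n$. If exactly one primary orbit is a tangency, and it has multiplicity $n\ge2$ and unfolds with nonzero speed, then the exponent $1/n$ cannot be increased.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: an interpolation of the action.} For any $(u,s)$ let $G(u,s;\nu)$ be the integral of $\lambda$ along $U(-\infty,u]$, the straight chord from $U(u)$ to $S(s)$, and $S[s,\infty)$. This function is $C^1$, equals $\cA$ on $\cH$, and satisfies
\[
\partial_uG=\tfrac12\det(U',S-U),\qquad \partial_sG=\tfrac12\det(S',S-U).
\]

Since the branches do not coincide, $P(\nu_0)$ has a gap. Let $P^*$ be the compact part of $P(\nu_0)$ between this gap and its image under $F$, and let $Z=u(P^*)$. All points of $P^*$ are aligned. A partition of unity therefore gives a smooth unit vector $v(u)$ with $\langle v,U'\rangle>0$ and $\langle v,S'\rangle>0$ on $P^*$.

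By the implicit function theorem, the solutions of $\langle S(s)-U(u),v(u)\rangle=0$ near $P^*\times\{\nu_0\}$ form a $C^2$ graph $s=\bar s(u,\nu)$. Here $u$ ranges over a neighborhood $N$ of $Z$, and $\partial_u\bar s>0$. On this graph write $S-U=\delta(u,\nu)\,v^\perp$, where $v^\perp$ is $v$ turned by $+\pi/2$. The function $g(u,\nu)=G(u,\bar s;\nu)$ satisfies
\begin{equation}\label{eq:g}
\partial_ug=w\,\delta,\qquad w=\tfrac12\langle U'+(\partial_u\bar s)S',v\rangle>0 .
\end{equation}
By Lemma \ref{lem:persist}(a) we may shrink $N$ and $J$ so that every zero of $\delta$ is a primary point.

\emph{Step 2: the long gaps.} Only finitely many gaps of $Z$ are not contained in $N$. Remove a middle part from each of them. This leaves intervals $I_j=[a_j,b_j]\subset N$, $j=1,\dots,m$, whose interiors cover $Z$, with $a_1<b_1<\dots<b_m<a_1+1$. With indices taken modulo $m$, put
\[
K_j(\nu)=g(a_{j+1},\nu)-g(b_j,\nu).
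\]
Take the endpoints $a_j,b_j$ close to $Z$. Then $K_j(\nu_0)$ is close to the difference of actions across the corresponding gap. For $j=m$ this is the gap chosen in Step 1, and we use $\cA\circ F=\cA$. By Lemma \ref{lem:sign},
\begin{equation}\label{eq:same}
K_j(\nu),\quad \delta(b_j,\nu),\quad \delta(a_{j+1},\nu)\qquad\text{are nonzero and of the same sign}
\end{equation}
at $\nu=\nu_0$, and hence on $J$ after shrinking.

\emph{Step 3: a formula for $\mu$.} By \eqref{eq:g}, $\sum_j\int_{I_j}w\delta\,du+\sum_jK_j=0$. If $\delta(\cdot,\nu)$ had no zero in $\bigcup I_j$, all these terms would have the same sign, by \eqref{eq:same}. So $P(\nu)$ contains a point close to $P^*$. By Lemma \ref{lem:order}(c), $u-s$ is then bounded on $P(\nu)$, uniformly on $J$.

Lemma \ref{lem:persist}(b) now shows that $P(\nu)$ lies in an arbitrarily small neighborhood of $P(\nu_0)$ if $J$ is small. Thus the primary orbits correspond exactly to the zeros of $\delta(\cdot,\nu)$ in $\bigcup I_j$.

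The difference of actions between cyclically neighboring zeros is a sum of integrals of $w\delta$ and of those $K_j$ which lie in between. By \eqref{eq:same} all these terms have one sign. Adding over the lobes gives
\[
2\mu(\nu)=\sum_j\int_{I_j}w\,|\delta|\,du+\sum_j|K_j(\nu)| .
\]
The last sum is $C^1$, and it is $C^\infty$ in case (c). All claims now follow from Lemma \ref{lem:abs} of Appendix 1.
\end{proof}

\begin{corollary}
Assume in addition A5 and A6 of \cite{RK}, and that no lobe contains $\gamma$. Then $f$ is $C^1$ outside the discrete set of parameters at which an antiparallel primary tangency occurs.
\end{corollary}

\subsection{Jumps}

\begin{proposition}\label{prop:jump}
Suppose that no lobe contains $\gamma$ for $\nu$ near $\nu_0$. Suppose that at $\nu_0$ there are at least two primary orbits, and that a primary point $q$ is a quadratic antiparallel tangency which unfolds with nonzero speed. Suppose that all other orbits with $u-s\le1+\max_P(u-s)$ are transverse. Let $r_1,\dots,r_k$ be the points whose only shield is $q$.

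Then $k$ is odd, and exactly one of the two points born at $q$ is primary. Denote its sign by $\epsilon(q)$. The limit of $\mu$ from the side where these two points exist, minus the limit from the other side, equals
\[
\epsilon(q)\cA(q)-\sum_{j=1}^k\epsilon(r_j)\cA(r_j).
\]
If $k=1$, this number is not zero.
\end{proposition}

\begin{proof}
The transverse primary points persist. By Lemma \ref{lem:order}(c), every primary orbit for nearby $\nu$ is therefore close to one of the finitely many orbits named in the hypothesis. Among the transverse ones, the relation of shielding does not change with $\nu$.

Near $q$ the branches are graphs traversed in opposite senses. So one of the two new points shields the other, and it also shields every transverse point that $q$ shields.

On the side without new points, those points become primary whose shields were all iterates of $q$. Each of them has a single shield, because a point shielded by $q$ and $Fq$ is also shielded by the primary points between them. So between the two neighbors of $q$, one primary point is replaced by $r_1,\dots,r_k$. As the signs alternate, $k$ is odd, and \eqref{eq:signed} gives the formula.

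If $k=1$ then $\epsilon(r_1)=\epsilon(q)$. The arcs of $U$ and $S$ between $q$ and $r_1$ form a Jordan curve, since another intersection would shield $r_1$. The area it encloses is $|\cA(q)-\cA(r_1)|>0$.
\end{proof}

\section{The flux through a gate}

Gates which join the two manifolds have been used to define an instantaneous flux in aperiodic flows \cite{HP,Bal06}. We need a version in which the manifolds may overhang.

\begin{definition}
A \emph{gate} is a $C^2$ surface $\Sigma=\{(z,t):z\in\Sigma_t\}$, where $\Sigma_t$ is a $T$-periodic family of embedded open arcs, with the following properties. It is transverse to the flow, and its closure $\overline\Sigma$ misses the periodic orbit. Every orbit of the unstable branch has a first point on $\overline\Sigma$, every orbit of the stable branch has a last one, and these points lie in $\Sigma$.
\end{definition}

These points form two embedded closed curves $C^u$ and $C^s$, the \emph{traces}. Each goes once around the annulus $\Sigma/T\Z$. If $\Sigma_t$ is given by $z=\ell(\eta,t)$, then area crosses the gate with density
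\[
\rho\,d\eta\,dt,\qquad \rho=|\det(\partial_\eta\ell,\,X-\partial_t\ell)|>0 .
\]
Let $B^u$ and $B^s$ be the parts of the annulus below the traces. The \emph{gate flux} is
\[
\Phi=\frac1{2T}\int_{B^u\triangle B^s}\rho\,d\eta\,dt .
\]
It is positive unless the traces, and hence the branches, coincide.

\begin{proposition}\label{prop:gate}
Let a gate depend in a $C^2$ way on $\nu$ in an interval. Then $\Phi$ is locally Lipschitz. It is $C^1$ if $C^u\cap C^s$ has zero length for each $\nu$. If all data are $C^\infty$, it is $C^{1,1/n}$ near any parameter at which the traces meet with multiplicity at most $n$. Antiparallel tangencies are allowed in all three statements.
\end{proposition}

\begin{proof}
Identify the annuli by means of $\theta=\omega t$, and fix $\nu_0$. Cover the traces by finitely many coordinate boxes such that, for $\nu$ near $\nu_0$, each trace either misses a given box or is a graph across it. Take cutoffs $\chi_i\ge0$ supported in the boxes, with sum $1$ near the traces.

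The remainder $1-\sum\chi_i$, and the boxes which meet only one trace, contribute $C^1$ terms. These terms are smooth if the data are. In a box which meets both traces, let $\delta$ be the difference of the two graphs. The integral of $\chi_i\rho$ over the region between the graphs is $\int w|\delta|$, where $w\ge0$ is the mean of the density $\chi_i\rho$ on the vertical segment joining them. Within the box, $B^u\triangle B^s$ is either this region or its complement. Lemma \ref{lem:abs} applies in both cases.
\end{proof}

Suppose now that the traces are $C^1$ graphs $\eta^u(t)$ and $\eta^s(t)$. Let $\Gamma_t$ be the loop at time $t$ which follows the unstable branch from the periodic orbit to $\eta^u(t)$, then $\Sigma_t$ to $\eta^s(t)$, and then the stable branch back. Let $Q(t)=\oint_{\Gamma_t}\lambda$. The following lemma is proved in Appendix 2.

\begin{lemma}\label{lem:graph}
If both traces are graphs, the primary orbits are exactly the homoclinic orbits which meet $\Sigma$ once, and
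\[
f=\Phi=\frac1{2T}\int_0^T|\dot Q|\,dt .
\]
\end{lemma}

\section{A family with a discontinuous flux function}

\begin{theorem}\label{thm:example}
For every $N$ there is a $C^\infty$ Hamiltonian $H(z,\theta)$, independent of $\nu$, with the following properties. The family with $\omega=\nu\in[0,\infty)$ satisfies A1--A7 of \cite{RK}, and its flux $f$ has at least $N$ jump discontinuities. The family has a gate whose flux $\Phi$ is $C^1$ on $(0,\infty)$.
\end{theorem}

\begin{proof}
We place two equal kicks on the separatrix, with a shear between them.

\emph{Step 1: construction.} Let $b$ be smooth, even and supported in $[-1,1]$, with $\int|b'|\le\frac12$ and
\[
\hat b(k)=\int b(\xi)\cos k\xi\,d\xi>0\quad\text{for all }k.
\]
A small multiple of $\exp(-\xi^2)(b_0*b_0)(\xi)$, with $b_0$ an even bump function, will do. Put
\[
a(\omega)=2\omega\,\hat b(2\omega)\in(0,\tfrac12],\qquad e(\omega)=\beta\omega\,a(\omega).
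\]
Choose the constant $\beta>0$ so that $\max e=e_0$, where $e_0>1$ is fixed and sufficiently close to $1$.

Let $\chi$ be smooth and supported in $(-2,2)$, with $\chi(h)=h^2/2$ for $|h|\le1$. Let $c$ be smooth and supported in an interval $(2,L_0)$, with $\int c=\beta$ and $\sup|c|\,\sup|\chi'|<1$. Finally take
\begin{equation}\label{eq:L}
L>\max\{L_0+3,\ (3+2\pi)\beta,\ \sup|de/d\omega|\}.
\end{equation}

Start with an autonomous Hamiltonian with a complete flow and a fish-shaped separatrix, whose other two branches are unbounded. Time $\xi$ and energy $\eta$ are symplectic coordinates near any compact piece of the loop. After a rescaling they cover the box $[-2,L+2]\times[-3,3]$, in which the loop is $\eta=0$. In this box replace the Hamiltonian $\eta$ by
\[
H=h(\xi,\eta)-\chi_1(\eta)\,[\,b(\xi)+b(\xi-L)\,]\cos2\theta .
\]
Here $h$ is defined by $\eta=h+c(\xi)\chi(h)$, and $\chi_1$ is a cutoff equal to $1$ on $[-2,2]$ and supported in $(-3,3)$.

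The saddle is untouched, and the frozen area is $R(\theta)=\text{const}\pm2\hat b(0)\cos2\theta$. So A1--A4 hold. Since $H$ does not depend on $\nu$, A7 holds with constant scales.

\emph{Step 2: one passage through the box.} Consider an orbit of the unstable branch. Let $t_1$ and $t_2$ be the times at which it passes $\xi=0$ and $\xi=L$ on its first passage, and put $\psi=2\omega t_1$ and $\sigma=2\omega t_2$. In the kick zones $\dot\xi=1$. The first kick changes $\eta$ from $0$ to
\[
\int b'(\xi)\cos(\psi+2\omega\xi)\,d\xi=a\sin\psi .
\]
In the shear zone $h$ is conserved and $dt/d\xi=1+ch$, so $t_2-t_1=L+\beta a\sin\psi$. With $\alpha=\omega L$ this reads
\[
\sigma=\psi+2e\sin\psi+2\alpha .
\]
The orbit stays in $|h|\le1$ and leaves the box with
\begin{equation}\label{eq:factor}
\eta=a(\sin\psi+\sin\sigma)=2a\,\sin(\psi+e\sin\psi+\alpha)\,\cos(e\sin\psi+\alpha).
\end{equation}
The zeros of \eqref{eq:factor} are the homoclinic orbits which pass through the box once. We call them \emph{one-loop} orbits.

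The segment $\xi=L-2$, $|\eta|<1$ is a gate. In the coordinates $(\sigma,h)$ its traces are
\[
C^u:\ \psi\mapsto(\sigma(\psi),\,a\sin\psi),\qquad C^s:\ h=-a\sin\sigma .
\]
They meet in finitely many points for each $\omega>0$, so $\Phi$ is $C^1$ by Proposition \ref{prop:gate}.

\emph{Step 3: every primary orbit is one-loop.} If $e<\frac12$, both traces are graphs and Lemma \ref{lem:graph} applies. If $e\ge\frac12$, then $\omega\ge1/\beta$, so $T\le2\pi\beta$.

For any homoclinic orbit let $t_1$ refer to its first passage and $t_2$ to its last. We may take $u=-t_1/T$ and $s=-t_2/T$. One-loop orbits exist and have $t_2-t_1\le L+\beta$. For any other orbit the first and last passages are different, so $t_2-t_1\ge2(L-\beta)$. By \eqref{eq:L} this exceeds $L+\beta+T$, and the orbit is not primary by Lemma \ref{lem:order}(c).

Hence a one-loop orbit $(\psi,\sigma)$ is primary if and only if no one-loop orbit has $\psi'>\psi$ and $\sigma'<\sigma$.

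\emph{Step 4: A5 and A6.} Let
\[
d(e)=\max_{0\le x\le\pi}(e\sin x-x).
\]
This function is $1$-Lipschitz. For $e>1$ the maximum is attained at $x_0=\arccos(1/e)$.

A multiple zero of the sine factor in \eqref{eq:factor} requires $\alpha\pm d\in\pi\Z$. A multiple zero of the cosine factor, or a common zero of both factors, requires $\cos\psi=0$, and hence $\alpha\pm e\in\frac\pi2+\pi\Z$. In all cases the multiplicity is at most $3$. By \eqref{eq:L}, the functions $\alpha\pm d$ and $\alpha\pm e$ increase strictly with $\omega$. This proves A6.

The number of primary orbits is finite. To find a transverse one, choose $\psi\in(-\frac\pi2,\frac\pi2)$ with
\[
|\psi+e\sin\psi|\le\tfrac\pi2,\qquad \psi+e\sin\psi+\alpha\in\pi\Z .
\]
This is a simple zero of \eqref{eq:factor}. The function $\sigma_0(\psi)=\psi+2e\sin\psi$ increases on $[-\frac\pi2,\frac\pi2]$ and is concave on $[\frac\pi2,\pi]$. For $e\le1$,
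\[
\sigma_0(\psi)\le\frac{3\pi}4<\frac{4\pi}3-\sqrt3=\pi-d(2)\le\min_{\psi'\ge\pi}\sigma_0(\psi').
\]
The strict inequality between the outer terms persists for $e\le e_0$. So $\sigma(\psi')>\sigma(\psi)$ for all $\psi'>\psi$, and the orbit is primary. Since $F$ shifts $\psi$ by $4\pi$, the zero $\psi+2\pi$ gives a second transverse primary orbit. This proves A5.

\emph{Step 5: the jumps.} Let $\omega_0$ satisfy $e>1$ and $\alpha-d\in\pi\Z$. The set $\{e>1\}$ contains an interval independent of $L$, so for large $L$ there are at least $N$ such frequencies.

For $\omega$ near $\omega_0$ let $\alpha'$ be the representative of $\alpha$ modulo $\pi$ which is close to $d$. As $e_0$ is close to $1$, we have $e+|\alpha'|<\frac\pi2$, and the cosine factor has no zeros. The one-loop orbits are thus the solutions of Kepler's equation
\[
\psi+e\sin\psi+\alpha=\pi j,\qquad j\in\Z,
\]
and they satisfy $\sigma=2\pi j-\psi$.

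Modulo $2\pi$ there is one solution $\psi_*$ near $0$, and there is a cluster $\psi=\pi+x$, where $x$ is a small root of $e\sin x-x=\alpha'$. When $j$ increases by $1$, both $\psi$ and $\sigma$ increase by about $\pi$. So solutions with different $j$ do not shield each other. Within a cluster $\sigma$ decreases as $\psi$ increases, so only the largest root is primary.

As $\omega\uparrow\omega_0$ we have $\alpha'<d$, and the largest root tends to $x_0$. As $\omega\downarrow\omega_0$ we have $\alpha'>d$, and the only root tends to a limit $x_1<-x_0$.

By the invariance of the Poincar\'e--Cartan integral, a difference of actions equals, up to sign, $\int_{C^u}h\,dt-\int_{C^s}h\,dt$, taken between the two orbits. Here $dt=d\sigma/2\omega$. The primitives of $h\,d\sigma$ on $C^u$ and $C^s$ are $a(e\sin^2\psi-\cos\psi)$ and $a\cos\sigma$. At the solutions $\cos\sigma=\cos\psi$, so
\[
\cA=\text{const}\pm\frac a{2\omega}W(\psi),\qquad W(\psi)=e\sin^2\psi-2\cos\psi .
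\]
There are four lobes per period. Therefore $f=\frac a{2\pi}\,[W(\pi+x)-W(\psi_*)]$, where $x$ is the largest root.

The function $W(\pi+x)$ is even in $x$, and its derivative $2\sin x\,(e\cos x-1)$ is negative on $(x_0,\pi)$. Hence
\[
f(\omega_0-)-f(\omega_0+)=\frac a{2\pi}\,[W(\pi+x_0)-W(\pi+x_1)]>0 . \qedhere
\]
\end{proof}

The second harmonic serves only to satisfy A5 at the instant of tangency. With $\cos\theta$ the same computation gives an instance of Proposition \ref{prop:jump} with $k=1$. Only transverse intersections and a nondegenerate tangency are involved, so the jumps survive small smooth perturbations of $H$.

\section{Non-monotonicity of the flux function}

The plan of comparing the two limits is that of \cite{RP,RK}, and for nondegenerate extrema of $R$ the adiabatic limit is due to \cite{KW,KK}. Lemma \ref{lem:graph} lets us pass to both limits without locating or counting the primary orbits.

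\begin{theorem}\label{thm:nonmon}
Assume B1--B4. Then $f$ is locally Lipschitz for $\nu$ near $0$ and for $\nu$ near $\nu^*$, and
\[
\lim_{\nu\to0}\frac{f(\nu)}{\omega(\nu)}=\frac1{4\pi}\int_0^{2\pi}|R'(\theta)|\,d\theta>0,\qquad \lim_{\nu\to\nu^*}f(\nu)=0 .
\]
In particular, $f$ is a non-monotone function of the frequency.
\end{theorem}

\begin{proof}
\emph{Slow forcing.} Choose a smooth periodic family of short arcs, each crossing the frozen loop of phase $\theta$ once and transversally. In $(z,\theta)$-space the field $(X,\omega)$ tends in $C^1$ to the frozen field, for which the circle of saddles is normally hyperbolic. By \cite{Fen}, this circle persists and its local invariant manifolds converge in $C^1$ as $\nu\to0$. So do their images under the flow for a bounded time.

Hence for small $\nu$ the arcs form a gate whose traces are graphs. The arcs which make up $\Gamma_t$ converge in $C^1$, as families in $\theta=\omega t$. The $\theta$-derivative of $\oint\lambda$ involves only first derivatives of these families, so $Q\to\pm R$ in $C^1$ as a function of $\theta$. By Lemma \ref{lem:graph},
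\[
\mu=\tfrac12\int_0^{2\pi}|\partial_\theta Q|\,d\theta\longrightarrow\tfrac12\int_0^{2\pi}|R'|\,d\theta .
\]

\emph{Fast forcing.} It suffices to argue along a subsequence as in B4. Let $X_0$ be the $\theta$-average of $X$, and let $Y(\zeta,\theta)=\int_0^\theta(X-X_0)\,d\theta'$. The substitution $z=\zeta+Y(\zeta,\omega t)/\omega$ gives
\[
\dot\zeta=X_0(\zeta)+O(1/\omega).
\]
The error is estimated in the $C^1$ norm in $\zeta$ on compact sets, uniformly in $t$. By the stable manifold theorem, as in the averaging theorem \cite[\S4.1]{GH}, compact initial arcs of the two branches at time $t$ converge in $C^1$ to arcs of the limiting loop, uniformly in $t$.

A short segment transverse to that loop, fixed in the coordinate $\zeta$, is therefore a gate. The branches at each time cross it transversally, so the traces are graphs. Moreover $\sup|\eta^u-\eta^s|\to0$, while $\rho$ stays bounded. By Lemma \ref{lem:graph},
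\[
f\le\tfrac12\sup\rho\,\sup|\eta^u-\eta^s|\to0 .
\]

In both regimes a gate with graph traces persists for nearby $\nu$, so $f=\Phi$ is locally Lipschitz by Proposition \ref{prop:gate}. Finally, $f$ is positive for small $\nu$ and tends to zero at both ends.
\end{proof}

\section{Forced saddle-center bifurcation}

The scaled form of the example in \cite[\S6]{RK} is
\begin{equation}\label{eq:sc}
\ddot x=1-x^2+Ax^n\sin\omega t .
\end{equation}
We take $n\in\{0,2\}$, $0<A<1$ and $\nu=\omega$. Write the force as $c_0(\theta)-c_2(\theta)x^2$, and let $x_-$ and $x_+$ be the minimum and maximum of $\sqrt{c_0/c_2}$. To make the flow complete, modify the force for $x<-2x_+$ so that it remains increasing in $x$ and is linear near $-\infty$. The orbit segments used below do not enter this region.

\begin{theorem}\label{thm:sc}
\begin{enumerate}
\item[(a)] For $0<A<1$ the flux of \eqref{eq:sc} is non-monotone. It tends to $0$ as $\omega\to\infty$, and $f\sim\frac{12\sqrt2}{5\pi}\,\Delta\,\omega$ as $\omega\to0$, where
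\[
\Delta=\begin{cases}(1+A)^{5/4}-(1-A)^{5/4},&n=0,\\ (1-A)^{-3/4}-(1+A)^{-3/4},&n=2.\end{cases}
\]
\item[(b)] For $0<A<\frac35$ the half-line $\{\dot x=0,\ x>x_+\}$ is a gate for every $\omega>0$. Its flux $\Phi$ is locally Lipschitz, is $C^1$ wherever it is positive, and equals $f$ for small and for large $\omega$. It attains a positive maximum, and it takes every smaller positive value on both sides of a maximizing frequency.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The constants $-x_+$ and $-x_-$ are a lower and an upper solution, so there is a $T$-periodic solution $x_\gamma$ between them \cite{DH}. The force increases strictly with $x$ for $x<0$. Hence $x_\gamma$ is the only periodic solution in $x<0$, and it is hyperbolic with positive multipliers. By uniqueness it continues the frozen saddles and the averaged saddle. The frozen loop has area
\[
R=\tfrac{24\sqrt2}5\,c_0^{5/4}c_2^{-3/4}.
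\]
So B1--B4 hold, and Theorem \ref{thm:nonmon} applies.

(b) On the unstable branch $x-x_\gamma$ is positive, increasing and convex as long as $x<0$. So the orbit reaches $x=0$. Since $x_\gamma\not\equiv-x_-$, there is a last earlier time at which $x=-x_-$, and $\dot x\ge0$ at that time.

With $\bar c=\max c_2$ we have $\ddot x\ge\bar c\,(x_-^2-x^2)$. So $\dot x$ becomes positive, and as long as it remains so,
\[
\tfrac12\dot x^2\ge\bar c\int_{-x_-}^x(x_-^2-\xi^2)\,d\xi=\tfrac{\bar c}3\,(x+x_-)^2(2x_--x).
\]
The orbit therefore does not turn before $x=2x_-$. Now $x_+/x_-=\sqrt{(1+A)/(1-A)}<2$ for $A<\frac35$. So the force is negative and bounded away from zero for $x\ge2x_-$. The orbit turns after a finite time, and there it crosses the half-line transversally. Reversing time gives the same conclusion for the stable branch.

The traces are closed analytic curves, so they coincide or meet in finitely many points. Proposition \ref{prop:gate} gives the regularity of $\Phi$.

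The half-line is transverse to the frozen loops and to the averaged loop. By the $C^1$ convergence in the proof of Theorem \ref{thm:nonmon}, the traces are graphs for small and for large $\omega$, and there $\Phi=f$. Thus $\Phi$ is continuous, is positive for small $\omega$, and tends to zero at both ends. The last claims follow.
\end{proof}

\section{Discussion}

Whether the flux is smooth across a primary tangency depends on the relative direction of the two manifolds. When they run the same way, lobes are subdivided, as described in \cite{RK}, and the flux stays $C^1$. When they run opposite ways, an arbitrarily small new overlap changes which orbits are primary, and the flux can change by a finite amount. The gate flux counts the area between the traces, whichever intersections happen to be primary, and so it does not jump.

We have not shown that every family has a gate at all frequencies, nor that different gates give the same flux when the traces overhang. We also do not know whether the lobe flux of \eqref{eq:sc} has jumps.

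\section{Appendix 1: Integrals of absolute values}

\begin{lemma}\label{lem:abs}
Let $I$ be a finite union of compact intervals. Let $w\ge0$ and $\delta$ be $C^1$ on $I\times J$, and put $\phi(\nu)=\int_Iw|\delta|\,du$.
\begin{enumerate}
\item[(a)] $\phi$ is locally Lipschitz.
\item[(b)] $\phi$ is $C^1$ if the zero set of each $\delta(\cdot,\nu)$ has measure zero.
\item[(c)] If $w,\delta$ are $C^\infty$ and the zeros of $\delta(\cdot,\nu_0)$ have multiplicity at most $n$, then $\phi$ is $C^{1,1/n}$ near $\nu_0$.
\item[(d)] Suppose in (c) that there is exactly one multiple zero $u_0$, that it is interior and of multiplicity $n$, and that $w\,\partial_\nu\delta\ne0$ there. Then the exponent is optimal.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. In (b), dominated convergence shows that
\[
\phi'=\int_I\sgn\delta\ \partial_\nu(w\delta)\,du
\]
and that this expression is continuous.

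For (c), let $E$ be the set on which $\delta(\cdot,\nu)$ and $\delta(\cdot,\nu')$ have opposite signs. Then
\begin{equation}\label{eq:diff}
\phi'(\nu)-\phi'(\nu')=2\int_E\sgn\delta(u,\nu)\,\partial_\nu(w\delta)\,du+O(|\nu-\nu'|),
\end{equation}
and $|\delta|\le C|\nu-\nu'|$ on $E$. Cover $I$ by finitely many intervals, on each of which some $\partial_u^j\delta$ with $0\le j\le n$ is bounded away from zero for $\nu$ near $\nu_0$. If $|\partial_u^j\delta|\ge c>0$ on an interval and $j\ge1$, then the subset on which $|\delta|\le\varepsilon$ has measure at most $C_j(\varepsilon/c)^{1/j}$; see \cite{CCW}. Hence $|E|\le C|\nu-\nu'|^{1/n}$.

For (d) take $\nu'=\nu_0$. The simple zeros contribute $O(|\nu-\nu_0|)$ to \eqref{eq:diff}. Near $u_0$ the function $\delta$ is strictly monotone in $\nu$. So on this part of $E$ the integrand has one sign and is bounded away from zero. On at least one side of $\nu_0$, this part has measure at least $c|\nu-\nu_0|^{1/n}$.
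\end{proof}

\section{Appendix 2: Gates whose traces are graphs}

\begin{proof}[Proof of Lemma \ref{lem:graph}]
Label the unstable orbits by their first time $\tau_1$ on $\Sigma$, and the stable orbits by their last time $\tau_2$. As the traces are graphs, we may take $u=-\tau_1/T$ and $s=-\tau_2/T$. A homoclinic orbit has $\tau_1\le\tau_2$. Another homoclinic orbit shields it exactly when
\[
\tau_1<\tau_1'\le\tau_2'<\tau_2 .
\]
So the orbits with $\tau_1=\tau_2$ are primary. They correspond to the zeros of $\eta^u-\eta^s$.

Suppose that a primary orbit $z(t)$ has $\tau_1<\tau_2$. Then $\eta^u\ne\eta^s$ on $(\tau_1,\tau_2)$. The same holds at the endpoints, since otherwise $z$ itself would meet $\Sigma$ only once.

The unstable arc of $\Gamma_t$ consists of the orbits whose first time is at least $t$, and the stable arc of those whose last time is at most $t$. For $t\in[\tau_1,\tau_2]$ these arcs meet only at the periodic orbit, and they meet $\overline{\Sigma}_t$ only at their endpoints. So $\Gamma_t$ is a continuous family of Jordan curves.

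Near $\Sigma_t$ the unstable arc lies on the upstream side, and the stable arc on the downstream side. Let $\Omega_t^-$ and $\Omega_t^+$ be the components of $\R^2\setminus\Gamma_t$ which adjoin the gate segment of $\Gamma_t$ from upstream and from downstream.

Just after $\tau_1$, the point $z(t)$ lies slightly downstream of the unstable endpoint. It can be moved parallel to $\Sigma_t$ to the middle of the segment without meeting $\Gamma_t$. So $z(t)\in\Omega_t^+$. In the same way $z(t)\in\Omega_t^-$ just before $\tau_2$.

In between, $z(t)$ lies on neither invariant arc. It can therefore meet $\Gamma_t$ only by crossing the gate segment, and such a crossing leads from $\Omega_t^-$ to $\Omega_t^+$. This is a contradiction, and the first claim follows.

The two invariant arcs move with the flow, so the area inside $\Gamma_t$ changes only through the gate:
\[
\dot Q(t)=\pm\int_{\eta^s(t)}^{\eta^u(t)}\rho\,d\eta ,
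\]
with a fixed sign. As $Q$ is periodic, $\eta^u-\eta^s$ has zeros. At each zero $Q$ equals the action of the corresponding primary orbit, and between neighboring zeros $Q$ is monotone. Hence
\[
2\mu=\int_0^T|\dot Q|\,dt=\int_{B^u\triangle B^s}\rho\,d\eta\,dt=2T\Phi . \qedhere
\]
\end{proof}

\end{document}
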